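\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar k}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ram}{Ram}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
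\newtheorem{example}[theorem]{Example}

\title[Secants and del Pezzo surfaces of degree one]{Secants of space quartics and the unirationality problem for del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A del Pezzo surface of degree one always has a rational point, but it is not known whether it must be unirational. If its Picard lattice contains a Galois invariant sublattice of type $D_8$, then its equation is a symmetric determinant, whose leading matrix defines a conic. When this conic has a rational point, we show in characteristic zero that the surface is unirational if and only if its rational points are Zariski dense. Over a number field, such a surface without extra automorphisms either has finitely many rational points, or is unirational and has the Hilbert property. The proof uses a second genus one fibration on a threefold of secant lines.
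\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a del Pezzo surface of degree one over a field $k$ of characteristic zero. Its anticanonical pencil consists of irreducible curves $E_z$ of arithmetic genus one, where $z=(s:t)\in\PP^1$. The pencil has a single base point $O$, which we take as the origin of each $E_z$. The absolute Galois group acts through the Weyl group $W_{E_8}$ on the orthogonal complement of the canonical class in $\Pic(S_{\kb})$. We say that $S$ is of \emph{type $D_8$} if one of the $135$ sublattices of type $D_8$ is invariant. Equivalently, the Galois image lies in a conjugate of $W_{D_8}$. This is the case whenever the image is a $2$-group, and Kulkarni \cite{Kul} showed that over $\Q$ every Galois action through $W_{D_8}$ occurs.

A surface of type $D_8$ has an equation in $\PP(1,1,2,3)$ of the form
\begin{equation}\label{eq:S}
y^2=\det M,\qquad M=xD+A(s,t),\qquad A(s,t)=s^2A_0+stA_1+t^2A_2, \tag{$\dagger$}
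\end{equation}
where $D,A_0,A_1,A_2$ are symmetric $3\times3$ matrices over $k$ and $\det D\ne0$ (see Section~\ref{sec:background}). We say that $S$ is of \emph{split type $D_8$} if it has such an equation in which the conic
\[
\Gamma\colon\ v^TDv=0
\]
has a $k$-point. These are the surfaces obtained as Jacobians of the families $w^2=s^2a+stb+t^2c$, where $a,b,c$ are binary quartic forms. They make up a family that dominates the moduli space, and a general member has Picard rank one. In this article we study when they are unirational over $k$.

\begin{theorem}\label{thm:main}
Let $S$ be a del Pezzo surface of degree one and split type $D_8$ over a number field $k$. Suppose that the Bertini involution is the only nontrivial automorphism of $S_{\kb}$. If $S(k)$ is infinite, then $S$ is unirational over $k$ and has the Hilbert property.
\end{theorem}

In particular, one point of infinite order on one curve $E_z$ produces a dominant map $\PP^2\dashrightarrow S$. Recall that the Hilbert property asserts that $S(k)$ is not thin.

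Theorem~\ref{thm:main} follows from a statement over general fields. Call $E_z$ \emph{exceptional} if the matrices $\partial_sA(z)$, $\partial_tA(z)$ and $D$ are linearly dependent. There are at most two exceptional curves, they are smooth, and they exist only when $S_{\kb}$ has an extra involution (Lemma~\ref{lem:exceptional}).

\begin{theorem}\label{thm:general}
Let $S$ be a del Pezzo surface of degree one given by \eqref{eq:S} over a field $k$ of characteristic zero.
\begin{enumerate}
\item[(a)] There is a nonempty open set $U\subset S$ with the following property. If $P\in U(k)$ and the conic $v^TM(P)v=0$ has a $k$-point, then $S$ is unirational over $k$.
\item[(b)] Suppose that $\Gamma(k)\ne\emptyset$. If $S(k)$ is Zariski dense, or if some nonexceptional $E_z$ has infinitely many $k$-points, then $S$ is unirational over $k$.
\item[(c)] Suppose that $\Gamma(k)\ne\emptyset$, that no $E_z$ is exceptional, and that $S$ is unirational over $k$. Then there is a dominant map $\PP^4\dashrightarrow S$ over $k$ whose generic fibre is geometrically irreducible.
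\end{enumerate}
\end{theorem}

For del Pezzo surfaces of degree at least two, a sufficiently general rational point implies unirationality \cite{Man,STV}. Theorem~\ref{thm:general} extends this to surfaces of degree one and split type $D_8$. It does not assert that a suitable point always exists, and it does not apply when the Galois image is all of $W_{E_8}$.

In degree one, surfaces of Picard rank at least two are unirational by Koll\'ar and Mella \cite{KM}. Criteria for Zariski density that allow Picard rank one were given in \cite{SvL,DW}; see \cite{Diao} for a survey. The first unirational surfaces of Picard rank one were found by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}, as Jacobians of anticanonical pencils on unirational del Pezzo surfaces of higher degree. In their construction the Galois representation on $E_8\otimes\Q$ is reducible or factors through $S_9$ \cite[Section~3]{CLOP}, so the image is never $W_{D_8}$.

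Our construction also starts from a genus one fibration $Y$ with Jacobian $S$. This $Y$ is a conic bundle with eight singular fibres, one more than is allowed in \cite{KM}, and it may have no rational point (Example~\ref{ex:real}). We replace $Y$ by the threefold of secants of its fibres. This threefold is a conic bundle over $S$, and it has a genus one fibration over $\PP^2$. Multiplication in that fibration moves the conics off the fibres and so produces rational curves on $S$. The use of nontorsion multisections goes back to Bogomolov and Tschinkel \cite{BT}. The idea of iterating a parametrization until its generic fibre is irreducible was used in degree two by Demeio, Streeter and Winter \cite{DSW}.

We record three consequences. The first is that the inverse Galois problem of \cite{Kul} can be solved with unirational surfaces.

\begin{corollary}\label{cor:galois}
For every continuous homomorphism $\rho\colon\Gal(\bar\Q/\Q)\to W_{D_8}$ there is a $\Q$-unirational del Pezzo surface of degree one whose $240$ lines are permuted according to $\rho$.
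\end{corollary}

\begin{proof}
The surface attached to $\rho$ in \cite[Section~3]{Kul} has the form \eqref{eq:S}. Its conic $\Gamma$ is the Veronese image of $\PP^1$, and $A_0$ restricts on $\Gamma$ to a multiple of the quartic $z_0z_1^3$. Thus $E_{(1:0)}$ is singular. It is therefore nonexceptional and has infinitely many rational points, so Theorem~\ref{thm:general}(b) applies.
\end{proof}

\begin{corollary}
Every del Pezzo surface of degree one and split type $D_8$ over a $p$-adic field is unirational. Every del Pezzo surface of degree one and type $D_8$ over the function field of a complex curve is unirational.
\end{corollary}

\begin{proof}
In the first case $S(k)$ is dense by the implicit function theorem at $O$. In the second, $\Gamma(k)\neq\emptyset$ by Tsen's theorem, and $S(k)$ is dense by \cite[Theorem~IV.6.10]{Kol}.
\end{proof}

Part (b) of the next corollary uses Goldfeld's conjecture in the following form: for each elliptic curve over $\Q$, the quadratic twists of analytic rank at most one have density one. A proof has been announced in \cite{OAI}. Nothing else in this article depends on it.

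\begin{corollary}
\begin{enumerate}
\item[(a)] Order triples $(a,b,c)$ of integral binary quartic forms by their largest coefficient. A positive proportion of the associated surfaces are unirational over $\Q$ and have the Hilbert property.
\item[(b)] Let $S/\Q$ be of split type $D_8$, with $j(E_z)$ nonconstant. Granting Goldfeld's conjecture, the twist $dy^2=\det M$ is unirational over $\Q$ for a set of squarefree integers $d$ of density one.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Bhargava \cite{Bha} proved that $w^2=a$ has a rational point for a positive proportion of $a$. By Hilbert irreducibility and Mazur's bound on torsion, the following hold outside a set of density zero: $S$ is smooth, $a,b,c$ are independent, $a$ has no rational root, and $E_{(1:0)}(\Q)$ is torsion free. The difference between a point of $w^2=a$ and its image under $w\mapsto-w$ then has infinite order. Apply Theorem~\ref{thm:general}(b) and (c).

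(b) Since $j$ has a pole, infinitely many primes are primes of multiplicative reduction for some smooth nonexceptional $E_z/\Q$. Choose such curves $E_1,\dots,E_m$, of conductors $N_i$, so that $E_i$ is multiplicative at a prime $\ell_i\nmid 2N_1\cdots N_{i-1}$. The root number of $E_i^{(d)}$ depends only on the square classes of $d$ at the places dividing $2N_i\infty$. It changes sign when one unit class at $\ell_i$ is replaced by the other, and each unit class has density at least $1/3$. So the $d$ for which all $m$ root numbers are $+1$ have density at most $(2/3)^m$. For almost all other $d$, some $E_i^{(d)}$ has analytic rank one, and hence rank one by the theorems of Gross--Zagier and Kolyvagin. Apply Theorem~\ref{thm:general}(b) and let $m\to\infty$.
\end{proof}

\section{Background}\label{sec:background}

Throughout, $k$ has characteristic zero. Points and curves are geometric unless a field of definition is named.

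\subsection{Determinantal equations}

Write $S$ as $y^2=g(x,s,t)$, with $g$ a monic cubic in $x$. The curve $C\colon g=0$ is a smooth curve of genus four on the quadric cone $\PP(1,1,2)$. Its unique trigonal pencil is $\theta_0=z^*\cO(1)$, and $\theta_0$ is a theta characteristic. Restriction to $C$ identifies $E_8/2E_8$ with $\Jac(C)[2]$. The sublattices of type $D_8$ correspond to the classes $\epsilon\ne0$ for which $\theta_0+\epsilon$ is even \cite[Section~3.2]{Kul}.

The next proposition and its converse follow from \cite[Theorem~1.1.3]{KV}. We include a short proof.

\begin{proposition}
A del Pezzo surface of degree one and type $D_8$ has an equation of the form \eqref{eq:S}.
\end{proposition}

\begin{proof}
Let $\epsilon$ be the invariant class. The obstruction to representing it by a line bundle over $k$ is killed by $2$. It is also killed by $3=\deg\theta_0$, so it vanishes. The even theta characteristic $\theta_0+\epsilon$ is not a pencil, so it has no cohomology. Hence $\cN=2\theta_0+\epsilon$ satisfies $z_*\cN\cong\cO^3$.

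Since $\cN^{\otimes2}\cong\omega_{C/\PP^1}$, duality gives a nondegenerate symmetric form $D$ on $\cO^3$. Multiplication by $x$ is a self-adjoint map $X\colon\cO^3\to\cO(2)^3$ with characteristic polynomial $g$. Then $A=-DX$ is symmetric, and $\det(xD+A)=(\det D)\,g$. Multiplying $D$ and $A$ by $\det D$ turns the constant factor into a square.
\end{proof}

From now on $S$ is a del Pezzo surface given by \eqref{eq:S}. The matrix $M$ has rank at least two at every point of $S$. Indeed, at a point of smaller rank both $\det M$ and its differential vanish, so $S$ would be singular.

\subsection{A family of space quartics}

For $v\in\Gamma$, let $q_v(s,t)=v^TA(s,t)v$. Let $H\subset\PP^1\times\Gamma$ be the locus $q_v(z)=0$, and let $Y$ be the double cover $w^2=-q_v(z)$ of $\PP^1\times\Gamma$. The fibre of $Y$ over $z$ is the quartic curve
\[
Y_z\colon\quad v^TDv=0,\qquad w^2+v^TA(z)v=0
\]
in $\PP^3$. It is the base curve of the pencil of quadrics $w^2+v^T(xD+A(z))v=0$. The discriminant of this pencil is $\det M$, so $Y_z$ is smooth if and only if $E_z$ is smooth.

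\begin{lemma}\label{lem:H}
The locus $H$ is a smooth irreducible curve of bidegree $(2,4)$, and every $Y_z$ is integral.
\end{lemma}

\begin{proof}
Suppose that $q_v(z)$ and its derivatives along both factors vanish at $(z,v)$. Then $A(z)v=-xDv$ for some $x$. For this $x$ we have $Mv=0$, so $\adj M=\lambda vv^T$ for a scalar $\lambda$. Thus
\[
d(\det M)=\lambda\,\bigl(v^TDv\,dx+v^T\partial_zA\,v\,dz\bigr)=0,
\]
which contradicts the smoothness of $S$. So $H$ is smooth. It is ample, hence connected, and therefore irreducible.

If $Y_z$ is not integral, then $v^TA(z)v$ agrees on $\Gamma$ with the square of a linear form. Then $xD+A(z)$ has rank at most one for some $x$, which is impossible.
\end{proof}

It follows that for general $v$ the form $q_v$ has two distinct roots, and that these avoid any given finite subset of $\PP^1$.

\begin{lemma}\label{lem:exceptional}
If $E_z$ is not exceptional, then $z$ is a simple root of $q_v$ for some $v\in\Gamma$. If $E_z$ is exceptional, then it is smooth, there is exactly one other exceptional curve, and $S_{\kb}$ has an involution acting nontrivially on the pencil.
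\end{lemma}

\begin{proof}
We may take $z=(1:0)$. Let $a$ and $b$ be the restrictions of $A_0$ and $A_1$ to $\Gamma$. As $H$ is smooth, a common zero of $a$ and $b$ is a simple zero of $a$. If $z$ is never a simple root of $q_v$, then $b$ vanishes at every zero of $a$. These zeros are then simple, so $b$ is a multiple of $a$, and $E_z$ is exceptional.

Now let $E_z$ be exceptional, so that $A_1=\lambda A_0+\mu D$. Then the zeros of $a$ are simple, and $E_z$ is smooth. Taking $s+\lambda t/2$ and $x+\mu st$ as coordinates, we may assume $A_1=0$, and then $t\mapsto-t$ is an involution. The matrices $D,A_0,A_2$ are independent because $H$ is irreducible. So the exceptional curves are those with $st=0$.
\end{proof}

\subsection{Torsion points}

The next lemma holds for every del Pezzo surface of degree one.

\begin{lemma}\label{lem:torsion}
If $k$ is a number field and $S(k)$ is infinite, then $E_z(k)$ is infinite for some $z\in\PP^1(k)$.
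\end{lemma}

\begin{proof}
Suppose not. Then every $E_z$ defined over $k$ is smooth and has only torsion points, and their orders are bounded by Merel's theorem \cite{Mer}. By Faltings' theorem \cite{Fal}, it suffices to show that each component $T$ of the curve of points of exact order $N\ge2$ has geometric genus at least two. Replacing $T$ by a multiple, we may assume that $N=\ell$ is prime. If $\ell=2$, then $T=C$.

Let $\ell$ be odd. Then $T$ corresponds to a monodromy orbit $\Omega\subset\F_\ell^2\setminus\{0\}$, of size $d$ say. The pencil has $\alpha$ nodal and $\beta$ cuspidal members, with $\alpha+2\beta=12$, so it has at least six singular members. By the Hurwitz formula it is enough to show that each contributes at least $d/2$ to the ramification of $T\to\PP^1$. At a cusp the local monodromy has no nonzero fixed vector, so this is clear.

At a node the local monodromy is a transvection, with fixed line $\Lambda$. Suppose that $\Omega\not\subset\Lambda$. Then $\Omega$ meets each of the other $\ell$ lines, and all lines that meet $\Omega$ do so in the same number of points. So at most $d/(\ell+1)$ points of $\Omega$ are fixed, and the contribution is at least $d(\ell-1)/(\ell+1)\ge d/2$.

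Suppose instead that $\Omega\subset\Lambda$. Then $\Lambda$ is invariant under monodromy, so it is the fixed line at every node. Dividing by $\Lambda$ gives an elliptic surface with $\alpha>0$ fibres of type $I_\ell$ and $\beta$ additive fibres. Its Euler number is at least $\ell\alpha+2\beta>12$. This is impossible, because isogenous elliptic surfaces in characteristic zero have the same Euler number.
\end{proof}

\section{Proof of the main result}

\subsection{Construction of the threefold of secants}

\begin{construction}\label{cons:V}
Let $V$ be the variety of unordered pairs of points $p_i=(v_i:w_i)$, $i=1,2$, that lie on a common fibre $Y_z$ and satisfy $v_1\neq v_2$ in $\Gamma$. Its fibre $V_z$ over $z$ is a dense open subset of $\Sym^2Y_z$. By Lemma~\ref{lem:H}, each $V_z$ is an integral surface and $V$ is an irreducible threefold.

Since $v_1^TDv_2\ne0$, the secant through $p_1$ and $p_2$ lies on exactly one quadric $w^2+v^TMv=0$ of the pencil, namely the one with
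\[
x=-\frac{w_1w_2+v_1^TA(z)v_2}{v_1^TDv_2}.
\]
For this $x$ we have $v_i^TMv_j=-w_iw_j$ for $i,j\in\{1,2\}$. So there is a unique scalar $y$ with
\[
M(w_2v_1-w_1v_2)=y\,(v_1\times v_2).
\]
Choose $v_3$ with $\det(v_1,v_2,v_3)=1$. Expanding the Gram determinant of $v_1,v_2,v_3$ gives
\[
\det M=(w_2\,v_3^TMv_1-w_1\,v_3^TMv_2)^2=y^2.
\]
Both $x$ and $y$ are symmetric in $p_1,p_2$ and independent of their scaling. We obtain a morphism
\[
\pi\colon V\to S\setminus\{O\},\qquad (z,\{p_1,p_2\})\mapsto(s:t:x:y).
\]
\end{construction}

The quadrics above have rank at least three, so the fibres of $\pi$ have dimension at most one. For smooth $Y_z$, let $\cH\in\Pic^2Y_z$ be the class of the fibres of $Y_z\to\Gamma$. The first assertion of the next lemma is classical; compare \cite{Reid}.

\begin{lemma}\label{lem:AJ}
Let $E_z$ be smooth.
\begin{enumerate}
\item[(a)] The map $\pi\colon V_z\to E_z$ is the Abel--Jacobi map followed by an isomorphism $\Pic^2Y_z\cong E_z$ that takes $\cH$ to $O$. In particular $\pi$ is smooth along $V_z$, and for $P\in E_z\setminus\{O\}$ the fibre $\pi^{-1}(P)$ is a dense open subset of a smooth conic.
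\item[(b)] If $y(P)\ne0$, this conic is isomorphic to $v^TM(P)v=0$ over the field of definition of $P$.
\item[(c)] Suppose that $\Gamma(k)\neq\emptyset$. If $z$ and $P\in E_z$ are defined over an extension $K/k$ and $2P\ne O$, then $\pi^{-1}(2P)$ is $K$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
As $E_z$ has genus one, the map $\pi|_{V_z}$ factors through $\Pic^2Y_z$. A general line on a smooth quadric of the pencil meets $Y_z$ in a point of $V_z$. The function $y$ is constant on each ruling. The map $w\mapsto-w$ exchanges the two rulings and changes the sign of $y$. So when $y(P)\neq0$, the fibre $\pi^{-1}(P)$ is an open subset of a single ruling. Hence $\Pic^2Y_z\to E_z$ has degree one. The only class missing from the image of $V_z$ is $\cH$, so $\cH$ maps to $O$. This proves (a). For (b), intersect each line of the ruling with the plane $w=0$.

For (c), let $L$ be the class corresponding to $P$, so that $2P$ corresponds to $2L-\cH$. By hypothesis $\cH$ is represented by a $K$-rational divisor, of degree two. The obstruction in $\Br K$ to representing $L$ by a line bundle is therefore killed by $2$. So $2L-\cH$ is a line bundle over $K$, and its linear system is $\PP^1_K$.
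\end{proof}

Let $h\colon V\to\widehat\PP^2$ send a pair to the line through $v_1$ and $v_2$. Its restriction to each $V_z$ has finite fibres.

\begin{lemma}\label{lem:VB}
For each irreducible curve $B\subset S$ there is a unique prime divisor $V_B\subset V$ that dominates $B$. It has multiplicity one in $\pi^*B$, and it dominates $\widehat\PP^2$.
\end{lemma}

\begin{proof}
If $B=E_z$, then $\pi^*B=V_z$ is integral, and it dominates $B$ because the fibres of $\pi$ have dimension at most one. For all other $B$, existence, uniqueness and multiplicity one follow from Lemma~\ref{lem:AJ}(a).

The line $\ell=v_1\times v_2$ satisfies $\ell^T(\adj M)\ell=0$, since this is the Gram determinant of $v_1,v_2$. For general $P\in B$, the set $h(\pi^{-1}(P))$ is thus dense in the conic defined by $\adj M(P)$, which is smooth or a double line. The entries of $\adj M$ are sections of the ample class $-4K_S$ with no common zero. So this conic varies with $P\in B$, and $h(V_B)$ is dense.
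\end{proof}

\subsection{A second genus one fibration}

The fibre of $h$ over the line through $v_1$ and $v_2$ is the curve
\[
G\colon\quad w_1^2=-q_{v_1}(s,t),\qquad w_2^2=-q_{v_2}(s,t)
\]
in the projective space with coordinates $(s:t:w_1:w_2)$. Let $V^\circ\subset V$ be the open set on which $q_{v_1}q_{v_2}$ has four distinct roots. It is nonempty by Lemma~\ref{lem:H}. The map $V^\circ\to h(V^\circ)$ is a smooth proper family of curves of genus one, and $\cL=z^*\cO(1)$ has degree four on its fibres.

\begin{definition}
For a point $\xi$ of such a fibre $G$, put $\delta(\xi)=[4\xi-\cL]\in\Jac(G)$. For an integer $n$, define
\[
\phi_n\colon V^\circ\to V^\circ,\qquad \xi\mapsto\xi+n\,\delta(\xi).
\]
\end{definition}

The morphism $\phi_n$ is defined over $k$. On each fibre it is multiplication by $4n+1$ up to a translation, so it is finite and \'etale.

Let $W\subset V^\circ$ be the divisor $w_1w_2=0$. Consider $\xi\in W$, say with $w_1=0$, so that $w_2\ne0$. Then $w_1$ is a local coordinate on $G$ at $\xi$. In particular $W$ is smooth and transverse to $G$. Let $\xi'$ be obtained from $\xi$ by changing the sign of $w_2$. The fibre of $z|_G$ through $\xi$ is $2\xi+2\xi'$. Both $\xi$ and $\xi'$ are ramification points of the double cover from $G$ to the conic $w_2^2=-q_{v_2}$, so $2\xi\sim2\xi'$. Thus $\delta(\xi)=0$, and \emph{every $\phi_n$ fixes $W$ pointwise.}

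\begin{lemma}\label{lem:derivative}
Let $\xi\in W$, and suppose that $P=\pi(\xi)$ lies on a smooth $E_z$. Then $\pi|_W$ is \'etale at $\xi$. If $\nu$ spans the tangent line of $\pi^{-1}(P)$ at $\xi$ and $n\ne0$, then $d(\pi\phi_n)(\nu)$ spans $T_PE_z$.
\end{lemma}

\begin{proof}
Say $w_1=0$ at $\xi$, and let $\tau$ span $T_\xi G$. The map $z|_G$ is ramified at $\xi$, so $\tau$ lies in
\[
T_\xi V_z=T_{p_1}Y_z\oplus T_{p_2}Y_z.
\]
The point $v_2$ is constant along $G$, and $Y_z\to\Gamma$ is \'etale at $p_2$. So $\tau$ spans the first summand. The second summand is killed by $dw_1$, so it lies in $T_\xi W$.

By Lemma~\ref{lem:AJ}(a), $d\pi$ maps each summand isomorphically onto $T_PE_z$. After scaling we therefore have $\nu=\tau+\tau'$ with $\tau'\in T_\xi W$. Hence $\nu\notin T_\xi W$, and $\pi|_W$ is \'etale at $\xi$. Finally, $d\phi_n$ is the identity on $T_\xi W$ and multiplies $\tau$ by $4n+1$. So
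\[
d(\pi\phi_n)(\nu)=d\pi(\nu+4n\tau)=4n\,d\pi(\tau).\qedhere
\]
\end{proof}

Let $U\subset S$ be the set of points of $\pi(W)$ that lie on a smooth $E_z$ and satisfy $y\ne0$. It is open by Lemma~\ref{lem:derivative}. It is nonempty, since for general $v_1$ the roots of $q_{v_1}$ avoid the singular members of the pencil.

\begin{proposition}\label{prop:dominant}
If $B\subset S$ is an irreducible curve that meets $U$, and $n\ne0$, then $\pi\phi_n\colon V_B\dashrightarrow S$ is dominant.
\end{proposition}

\begin{proof}
The closure of the image is irreducible. It contains $B$, because $\phi_n$ fixes a point above each point of $B\cap U$. Suppose that it equals $B$. Let $P\in B\cap U$ be a smooth point of $B$. By Lemma~\ref{lem:derivative}, the rational curve $\pi^{-1}(P)$ maps nonconstantly to $B$, and $T_PB=T_PE_{z(P)}$. The first fact shows that $B$ is rational. The second shows that $z|_B$ has zero differential, so that $B$ is a smooth member of the pencil and has genus one. This is a contradiction.
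\end{proof}

Call an irreducible curve $B\subset S$ \emph{mobile} if $\delta$ has infinite order at the generic point of $V_B$. By Lemma~\ref{lem:VB}, the surface $V_B$ meets the geometric generic fibre of $h$ in a nonempty finite set. If $B$ is mobile and $\xi$ lies in this set, then the points $\phi_n(\xi)$ are distinct. We deduce two properties of a mobile curve $B$.
\begin{itemize}
\item[(M1)] The union of the surfaces $\phi_n(V_B\cap V^\circ)$ is dense in $V$.
\item[(M2)] For each curve $B'$, only finitely many $\phi_n$ map $V_B\cap V^\circ$ into $V_{B'}$.
\end{itemize}

\begin{lemma}\label{lem:mobile}
Every irreducible curve that meets $U$ is mobile, and so is every nonexceptional $E_z$.
\end{lemma}

\begin{proof}
If $n\delta=0$ on $V_B$ for some $n\neq0$, then $\phi_n$ is the identity on $V_B\cap V^\circ$. So the first assertion follows from Proposition~\ref{prop:dominant}.

Let $E_z$ be nonexceptional. By Lemma~\ref{lem:exceptional}, $z$ is a simple root of some $q_{v_1}$. Taking $v_2$ general gives a point of $V_z\cap W$. For $n\ne0$, the locus $n\delta=0$ in $V^\circ$ is \'etale over $h(V^\circ)$, so it is a smooth surface. It contains $W$. If it also contained the irreducible surface $V_z\cap V^\circ$, which meets $W$, then $V_z\cap V^\circ$ would be contained in $W$. But $w_1w_2\ne0$ at a general point of $V_z$.
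\end{proof}

\subsection{Parametrizations}

Call a rational map $f\colon\A^r\dashrightarrow S$ over $k$ \emph{liftable} if its image meets $U$ and it factors over $k$ through $\pi$. We allow $r=0$.

\begin{construction}\label{cons:step}
Let $f\colon\A^r\dashrightarrow S$ be liftable. The generic fibre of $\A^r\times_SV\dashrightarrow\A^r$ is an open subset of a conic, and it has a rational point. So its function field is that of $\A^{r+1}$. The fibres of $\pi$ over $U$ meet $V^\circ$, so we may define
\[
f_n\colon\A^{r+1}\dashrightarrow V^\circ\xrightarrow{\ \phi_n\ }V^\circ\xrightarrow{\ \pi\ }S,
\]
where the first map is the projection to $V$. Since $\phi_n$ fixes $W$, the closure of the image of $f_n$ contains the image of $f$. Thus $f_n$ is again liftable.
\end{construction}

\begin{proposition}\label{prop:unirational}
If $\pi^{-1}(U)$ has a $k$-point, then there is a dominant map $\A^2\dashrightarrow S$ over $k$.
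\end{proposition}

\begin{proof}
The point gives a liftable map $f\colon\A^0\to S$. By Lemma~\ref{lem:derivative}, the map $f_1\colon\A^1\dashrightarrow S$ is nonconstant. The closure of its image is a curve $B$ that meets $U$. Apply Construction~\ref{cons:step} to $f_1$. The projection $\A^2\dashrightarrow V$ dominates $V_B$, so $(f_1)_1$ is dominant by Proposition~\ref{prop:dominant}.
\end{proof}

The same construction simplifies the generic fibre. Put $K=\kb(S)$. For a dominant map $f\colon\A^r\dashrightarrow S$, let $K_f$ be the algebraic closure of $K$ in $\kb(\A^r)$. Let $\Ram(f)$ be the finite set of irreducible curves on $S$ over which $K_f/K$ is ramified. The surface $S_{\kb}$ is simply connected. By purity of the branch locus, $\Ram(f)=\emptyset$ therefore implies $K_f=K$, which means that the generic fibre of $f$ is geometrically irreducible.

\begin{lemma}\label{lem:ram}
Let $f$ be dominant and liftable, and let $B'\in\Ram(f_n)$. Then $\phi_n$ maps $V_B\cap V^\circ$ into $V_{B'}$ for some $B\in\Ram(f)$.
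\end{lemma}

\begin{proof}
Put $F=\kb(V)$, a regular extension of $K$. The algebraic closure of $F$ in $\kb(\A^{r+1})$ is $F'=K_f\otimes_KF$. The fibres of $\pi$ have dimension at most one. So the only prime divisors of $V^\circ$ over which $F'/F$ can ramify are the $V_B$ with $B\in\Ram(f)$.

Now embed $F$ in $F'$ by means of $\phi_n^*$. This finite extension contains the subextension $K_{f_n}\otimes_KF$. The subextension is ramified over $V_{B'}$, because $V_{B'}$ has multiplicity one in $\pi^*B'$. By Lemma~\ref{lem:VB}, the divisor $V_{B'}$ meets $V^\circ$, where $\phi_n$ is finite \'etale. So $F'/F$, with its original embedding, is ramified over some component of $\phi_n^{-1}(V_{B'})$. That component is one of the $V_B$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) By Lemma~\ref{lem:AJ}(b), the curve $\pi^{-1}(P)$ is $k$-rational. Apply Proposition~\ref{prop:unirational}.

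(b) If $S(k)$ is dense, then $2P\in U$ for some $P\in S(k)$. We conclude by Lemma~\ref{lem:AJ}(c) and Proposition~\ref{prop:unirational}.

Suppose instead that $E_z$ is nonexceptional and that $E_z(k)$ is infinite. We claim that $V_z(k)$ is dense in $V_z$. If $E_z$ is smooth, then Lemma~\ref{lem:AJ}(c) gives infinitely many $k$-rational curves on $V_z$. If $E_z$ is singular, then the normalization of $Y_z$ is a conic, whose symmetric square is $\PP^2_k$. This proves the claim. By Lemma~\ref{lem:mobile} and (M1), the set $V(k)$ is dense in $V$, and Proposition~\ref{prop:unirational} applies again.

(c) Let $e\colon\A^2\dashrightarrow S$ be dominant, and let $[m]\colon S\dashrightarrow S$ be multiplication by $m$ on the curves $E_z$. If $B$ is a curve that is neither a member of the pencil nor a torsion multisection, then $[m]B$ equals any given curve for only finitely many $m$. There are finitely many curves in $S\setminus U$. So we can choose an even $m>0$ such that, for each $B\in\Ram(e)$ outside the pencil, $[m]B$ is either the point $O$ or a curve that meets $U$.

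Put $f=[m]\circ e$. This map is liftable, by Lemma~\ref{lem:AJ}(c) applied over $k(\A^2)$. Multiplication by $m$ is \'etale on the generic member of the pencil. So each curve of $\Ram(f)$ is a member of the pencil or meets $U$. By Lemma~\ref{lem:mobile}, all these curves are mobile.

By (M2) and Lemma~\ref{lem:ram}, we can choose $n$ so that every curve of $\Ram(f_n)$ meets $U$. For such a curve $B$, Proposition~\ref{prop:dominant} shows that $\phi_1$ maps $V_B\cap V^\circ$ into no $V_{B'}$. A second application of Lemma~\ref{lem:ram} gives $\Ram((f_n)_1)=\emptyset$. Thus $(f_n)_1\colon\A^4\dashrightarrow S$ has geometrically irreducible generic fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exceptional} no $E_z$ is exceptional, and by Lemma~\ref{lem:torsion} some $E_z(k)$ is infinite. Theorem~\ref{thm:general}(b) shows that $S$ is unirational. Theorem~\ref{thm:general}(c) then gives a dominant map $\PP^4\dashrightarrow S$ with geometrically irreducible generic fibre. The preimage of a thin set under such a map is thin. So $S(k)$ is not thin, by Hilbert's irreducibility theorem.
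\end{proof}

\begin{example}\label{ex:real}
There are $\Q$-unirational surfaces \eqref{eq:S} with Galois image $W_{D_8}$ and $Y(\R)=\emptyset$. Take $\Gamma$ to be the Veronese conic. The generic surface \eqref{eq:S} with this conic has Galois image $W_{D_8}$, by \cite{Kul,KV}. By Hilbert irreducibility we may choose rational $A_i$ with the same Galois image, such that $D,A_0,A_1,A_2$ are independent and $q_v(z)>0$ at all real points of $\PP^1\times\Gamma$.

Choose $x_0\in\Q$ such that $d=\det(x_0D+A_0)$ is positive and is not a square in the splitting field of the lines. The twist $dy^2=\det M$ is given by the matrices $dD$ and $dA_i$, so its surface $Y$ has no real point. Its Galois image is still $W_{D_8}$, because $-1\in W_{D_8}$. It contains the point $(1:0:x_0:1)$. This point has infinite order for all but finitely many $x_0$, since $E_{(1:0)}$ has finitely many torsion points of degree at most two. By Theorem~\ref{thm:general}(b), the twist is then unirational.
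\end{example}

\begin{thebibliography}{CLOP26}

\bibitem[Bha14]{Bha} M.~Bhargava, \emph{A positive proportion of plane cubics fail the Hasse principle}, arXiv:1402.1131.

\bibitem[BT99]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. \textbf{511} (1999), 87--93.

\bibitem[CLOP26]{CLOP} I.~Cheltsov, K.~Loginov, D.~Orlov and Yu.~Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

\bibitem[DSW24]{DSW} J.~Demeio, S.~Streeter and R.~Winter, \emph{Weak weak approximation and the Hilbert property for degree $2$ del Pezzo surfaces}, Proc. Lond. Math. Soc. (3) \textbf{128} (2024).

\bibitem[DW22]{DW} J.~Desjardins and R.~Winter, \emph{Density of rational points on a family of del Pezzo surfaces of degree one}, Adv. Math. \textbf{405} (2022).

\bibitem[Dia26]{Diao} Y.~Diao, \emph{Average root numbers in two isotrivial families of elliptic curves}, arXiv:2608.10702.

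\bibitem[Fal83]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[KM17]{KM} J.~Koll\'ar and M.~Mella, \emph{Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem[Kul21]{Kul} A.~Kulkarni, \emph{Sixteen points in $\PP^4$ and the inverse Galois problem for del Pezzo surfaces of degree one}, arXiv:2109.14106.

\bibitem[KV21]{KV} A.~Kulkarni and S.~Vemulapalli, \emph{On intersections of symmetric determinantal varieties and theta characteristics of canonical curves}, arXiv:2109.08740.

\bibitem[Man86]{Man} Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, second edition, North-Holland, Amsterdam, 1986.

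\bibitem[Mer96]{Mer} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[OAI26]{OAI} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Rei72]{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[STV14]{STV} C.~Salgado, D.~Testa and A.~V\'arilly-Alvarado, \emph{On the unirationality of del Pezzo surfaces of degree $2$}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 121--139.

\bibitem[SvL14]{SvL} C.~Salgado and R.~van Luijk, \emph{Density of rational points on del Pezzo surfaces of degree one}, Adv. Math. \textbf{261} (2014), 154--199.

\end{thebibliography}

\end{document}
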